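\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ces}{\mathrm{ces}_0}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[Mean Li--Yorke chaos and distributional chaos]{Mean Li--Yorke chaos and distributional chaos\\ for linear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47A16, 47A35, 46B07, 46B09}
\keywords{Linear dynamical systems, mean Li--Yorke chaos, distributional chaos, absolutely Ces\`aro bounded operators, type and cotype}

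\begin{abstract}
Bernardes, Bonilla and Peris asked whether an operator on a Banach space, or on a Hilbert space, can be mean Li--Yorke chaotic without being distributionally chaotic. We settle both forms of the question. No such operator exists on a space with non-trivial type, nor on a subspace of $L^1$, whereas every space without finite cotype carries one. So mean Li--Yorke chaos implies distributional chaos on Hilbert spaces and on $L^p$ for $1\le p<\infty$, but not on $c_0$ or $C[0,1]$. The positive results come from a dichotomy, proved by convolving measures carried by finite pieces of orbits. For a Hilbert space operator $T$, it says that either a generic orbit tends to infinity along a set of upper density $1$, or the Ces\`aro means of $\norm{T^nx}^r$ are uniformly bounded on the unit ball for some $r>2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{General background}
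Throughout, $T$ is a bounded linear operator on a real or complex Banach space $X$. There are two standard ways of expressing that an orbit of $T$ is statistically very small over some periods of time, and not small over others.

\smallskip
- The first one counts visits. A vector $x$ is \emph{distributionally unbounded} if the set $\{n;\ \norm{T^nx}>\lambda\}$ has upper density $1$ for every $\lambda>0$. It is \emph{distributionally irregular} if, in addition, $\{n;\ \norm{T^nx}<\varepsilon\}$ has upper density $1$ for every $\varepsilon>0$. Bernardes, Bonilla, M\"uller and Peris \cite{BBMP} proved that $T$ is \emph{distributionally chaotic}, in the sense introduced by Schweizer and Sm\'{\i}tal \cite{SS}, exactly when it has a distributionally irregular vector. We use distributional chaos only in this form.

- The second one averages norms. Put
$$A_N(x):=\frac1N\sum_{n=1}^N\norm{T^nx},$$
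and call $x$ a \emph{mean Li--Yorke vector} if $\liminf A_N(x)=0<\limsup A_N(x)$. The operator is \emph{mean Li--Yorke chaotic} if there is an uncountable set $S\subset X$ such that $x-y$ is a mean Li--Yorke vector for all distinct $x,y\in S$. Since $S$ may be a line, this just means that a mean Li--Yorke vector exists.

\smallskip
For compact dynamical systems, mean Li--Yorke chaos coincides with the weak form of distributional chaos called DC2 \cite{D}. For Banach space operators, DC2 coincides with distributional chaos \cite{BBPW}. These two facts cannot be combined, because a norm is unbounded: a few very large terms may dominate an average while being invisible to densities. Indeed, some distributionally chaotic operators are not mean Li--Yorke chaotic; see \cite{BBPW,BBP}. For further results on irregular orbits, we refer to \cite{BR,GM,Li}.

\subsection{The basic question}
The converse implication was left open by Bernardes, Bonilla and Peris in their study of mean Li--Yorke chaos \cite{BBP}.

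\begin{question}\label{Q}
Can an operator on a Banach space be mean Li--Yorke chaotic and not distributionally chaotic? Can this happen on a Hilbert space?
\end{question}

We know of no earlier answer to either part. It turns out that the two answers differ, and that the local geometry of the space is responsible for this.

Let $(\varepsilon_i)$ be independent random signs. The space $X$ has \emph{type} $p\in[1,2]$ if $\EE\norm{\sum\varepsilon_ix_i}^p\le\tau\sum\norm{x_i}^p$ for some constant $\tau$ and all finite families $(x_i)$. Every space has type $1$, and the type is \emph{non-trivial} if $p>1$. The space has \emph{finite cotype} if $(\sum\norm{x_i}^q)^{1/q}\le c\,\EE\norm{\sum\varepsilon_ix_i}$ for some $q,c<\infty$. We say that $X$ \emph{embeds into $L^1$} if, as a real Banach space, it is isomorphic to a subspace of some $L^1$-space.

\begin{theorem}\label{th1}
Assume that $X$ has non-trivial type, or that $X$ embeds into $L^1$. Then every mean Li--Yorke chaotic operator on $X$ is distributionally chaotic. In fact, if $x$ is a mean Li--Yorke vector, then the distributionally irregular vectors are comeager in the closed linear span of the orbit of $x$.
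\end{theorem}

\begin{theorem}\label{th2}
If $X$ does not have finite cotype, then some compact perturbation of the identity of $X$ is mean Li--Yorke chaotic and not distributionally chaotic.
\end{theorem}

Together, these results answer Question \ref{Q} and decide the matter for the classical spaces.

\begin{corollary}
Mean Li--Yorke chaos implies distributional chaos on Hilbert spaces, on uniformly convex spaces, and on all spaces $L^p(m)$ with $1\le p<\infty$. The implication fails on $c_0$, on every infinite-dimensional $C(K)$ space, and on the reflexive space $(\bigoplus_n\ell_\infty^n)_{\ell_2}$.
\end{corollary}

The chaotic behaviour of the operators from Theorem \ref{th2} is confined to an invariant subspace. Our next result shows that this is unavoidable on $c_0$ and $C(K)$, whose duals have cotype $2$, but not in general. Denote by $\ces$ the completion of the finitely supported sequences under the norm
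$$\norm{x}=\sup_{k\ge1}\frac1k\sum_{i=1}^k|x_i| .$$

\begin{theorem}\label{th3}
{\rm (a)} If $X^*$ has finite cotype and the mean Li--Yorke vectors of $T$ are dense in $X$, then its distributionally irregular vectors are comeager in $X$.

{\rm (b)} The backward shift on $\ces$ is topologically mixing and has a comeager set of mean Li--Yorke vectors, but it has no distributionally unbounded vector.
\end{theorem}

\subsection{A critical exponent}
All these results are governed by a single number attached to $T$. For $\lambda>0$, let
$$\theta(\lambda)=\theta_T(\lambda):=\sup_{\norm x\le1}\ \sup_{N\ge1}\ \frac1N\,\#\{n\in[1,N];\ \norm{T^nx}>\lambda\},$$
and let $\theta(\infty):=0$. The function $\theta$ is non-increasing, with values in $[0,1]$. We define
$$\kappa(T):=\sup_{\lambda>1}\frac{\log(1/\theta(\lambda))}{\log\lambda}\in[0,\infty].$$
Given $r\in(0,\infty)$, the operator $T$ is \emph{$r$-absolutely Ces\`aro bounded} if there is a constant $A$ such that
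\begin{equation}\label{ACB}
\frac1N\sum_{n=1}^N\norm{T^nx}^r\le A\norm x^r\qquad\text{for all }x\in X,\ N\ge1 .
\end{equation}
One speaks of \emph{absolutely Ces\`aro bounded} operators when $r=1$, and of \emph{Ces\`aro square bounded} operators when $r=2$; see \cite{BeBMP,CCEL}.

\begin{proposition}\label{meaning}
{\rm (a)} If $\kappa(T)=0$, then the distributionally unbounded vectors are comeager in $X$. If $\kappa(T)>0$, there are none.

{\rm (b)} The operator $T$ is $r$-absolutely Ces\`aro bounded if and only if $r<\kappa(T)$.
\end{proposition}

Question \ref{Q} thus comes down to whether $\kappa(T)$ can lie in $(0,1]$. The core of the paper is the following gap theorem.

\begin{theorem}\label{th4}
Assume that $\kappa(T)>0$, and let $p\in[1,2]$.
\begin{itemize}
\item[\rm (a)] If $X$ has type $p$, then $\theta(\lambda)\le C\lambda^{-p}$ for some constant $C$ and all $\lambda>0$. In particular, $\kappa(T)\ge p$.
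\item[\rm (b)] If $X$ has type $p$ and embeds into $L^1$, then $\kappa(T)>p$.
\item[\rm (c)] If $X^*$ has finite cotype, then $\kappa(T)>1$.
\end{itemize}
\end{theorem}

So $\kappa(T)$ never belongs to $(0,1)$, and our counterexamples have to sit at the endpoint $\kappa=1$. Since $L^p$ has type $p$ and embeds into $L^1$ when $1\le p\le2$, we also get

\begin{corollary}\label{dichotomy}
Let $T$ act on a closed subspace of $L^p(m)$, $1\le p\le2$. Then either $T$ has a comeager set of distributionally unbounded vectors, or $T$ is $r$-absolutely Ces\`aro bounded for some $r>p$. In particular, every absolutely Ces\`aro bounded operator on a Hilbert space is Ces\`aro square bounded.
\end{corollary}

This is optimal (Remark \ref{sharp}). The closest earlier results that we know concern the growth of $\norm{T^n}$. It is proved in \cite{BeBMP} that $\norm{T^n}=o(n^{1/2})$ for absolutely Ces\`aro bounded Hilbert space operators, and estimates depending on type and cotype are given in \cite{CCEL}. Corollary \ref{dichotomy} yields $\norm{T^n}=O(n^{1/r})$ for some $r>2$ as soon as a Hilbert space operator has no distributionally unbounded vector.

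\subsection{Convolution arguments}
Our strategy has points in common with the work of Grivaux and Matheron \cite{GM}. They exploit the fact that the invariant measures of a \emph{linear} map can be convolved and dilated. A sum of many independent pieces is kept small by a type inequality, and the Baire category theorem then turns approximate objects into exact ones. They also measure by one parameter how often a generic orbit visits a ball, and use it to find distributionally irregular vectors.

The operators considered here may have no invariant measure except $\delta_0$. We therefore convolve measures carried by finite pieces of an orbit. If this orbit has rare high peaks, a suitable convolution produces a vector of moderate norm whose orbit has frequent peaks. This leads to Theorem \ref{th4} (a), which is an analogue for orbits of the maximal principles of Stein \cite{St}, Sawyer \cite{Sa} and Nikishin \cite{N}; the use of random translates with random signs is Stein's.

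Such principles give weak type inequalities only, and this is not enough in $L^1$. For part (b) we perform the convolution at many heights at once, and we compare convolution with dilation. The concavity property that makes this possible is related to an inequality of Kwapie\'n and Sch\"utt \cite{KS}. Part (c) is an extrapolation argument in the spirit of Maurey \cite{M}.

\subsection{Organization of the paper}
Proposition \ref{meaning} is proved in Section \ref{s2}. Parts (a) and (c) of Theorem \ref{th4} are proved in Section \ref{s3}, and part (b) in Section \ref{s4}. In Section \ref{s5} we deduce Theorems \ref{th1} and \ref{th3} (a). The counterexamples are constructed in Section \ref{s6}, which ends with the cases that we have not been able to decide. In Sections \ref{s2} to \ref{s5} only the real structure of $X$ matters, so we take the scalars to be real there.

\section{Quantifying the unboundedness of orbits}\label{s2}

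\subsection{Excursions}
Let $\norm x\le1$ and $N\ge1$, and write
$$E_\lambda:=\{n\in[1,N];\ \norm{T^nx}>\lambda\}.$$
For $\mu\ge1$, the set $E_\mu$ is the disjoint union of its maximal intervals of integers. We write them as $I=(m,m+\ell]$, and call them the \emph{excursions above $\mu$}. The next fact is a relative of Schnirelmann's inequality for the density of a sumset.

\begin{fact}\label{excursion}
Let $1\le\mu\le\lambda$, and let $(m,m+\ell]$ be an excursion above $\mu$. Then $\norm{T^mx}\le\mu$, and
$$\#\bigl(E_\lambda\cap(m,m+u]\bigr)\le\theta(\lambda/\mu)\,u\qquad\text{for every real }u\in[0,\ell].$$
Consequently, $\#E_\lambda\le\theta(\lambda/\mu)\,\#E_\mu$ and $\theta(\lambda)\le\theta(\lambda/\mu)\,\theta(\mu)$.
\end{fact}

\begin{proof}
We have $\norm{T^mx}\le\mu$ by maximality if $m\ge1$, and because $\norm x\le1$ if $m=0$. The displayed inequality is the definition of $\theta$, applied to $T^mx/\mu$. Since $E_\lambda\subset E_\mu$, the rest follows by taking $u=\ell$ and summing over the excursions.
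\end{proof}

\subsection{Proof of Proposition \ref{meaning}}
Part (a) is a variant of a result from \cite{BBMP}. Part (b) is a self-improvement phenomenon of the same kind as Gehring's lemma \cite{Ge}.

\smallskip
(a) The equality $\kappa(T)=0$ means that $\theta\equiv1$. This clearly holds if a distributionally unbounded vector exists. Conversely, assume that $\theta\equiv1$, and consider the open sets
$$U_j:=\Bigl\{x\in X;\ \exists N\ :\ \#\{n\in[1,N];\ \norm{T^nx}>j\}>\bigl(1-\tfrac1j\bigr)N\Bigr\},\qquad j\ge1 .$$
Fix $j$, $x_0\in X$ and $\varepsilon>0$. There are $y$ in the unit ball and $N\ge1$ such that $\norm{T^ny}>4j^2/\varepsilon$ for more than $(1-\frac1{2j})N$ integers $n\in[1,N]$. Put $x_i:=x_0+\frac{i\varepsilon}{2j}\,y$ for $1\le i\le2j$. For each of these integers $n$, at most one $i$ satisfies $\norm{T^nx_i}\le j$. Some $i$ therefore does so for at most $N/(2j)$ of them, and then $x_i\in U_j$. Hence $U_j$ is dense.

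If $x\in\bigcap_jU_j$, the corresponding integers $N$ must tend to infinity with $j$, so $x$ is distributionally unbounded.

\smallskip
(b) If $r<\kappa(T)$, there are $\Lambda>1$ and $r'>r$ with $\theta(\Lambda)\le\Lambda^{-r'}$. By Fact \ref{excursion} we get $\theta(\Lambda^j)\le\Lambda^{-jr'}$ for all $j$, so that $\theta(\lambda)\le\Lambda^{r'}\lambda^{-r'}$ for $\lambda\ge1$. Hence \eqref{ACB} holds with $A=\int_0^\infty r\lambda^{r-1}\theta(\lambda)\,d\lambda<\infty$.

Conversely, assume \eqref{ACB}. Then $\theta(\lambda)\le A\lambda^{-r}$. Let $\norm x\le1$ and $N,J\ge1$. By Fact \ref{excursion}, we have $2^{rJ}\,\#E_{2^J}\le A\,2^{rj}\,\#E_{2^j}$ for $1\le j\le J$. Summing over $j$ gives
$$J\,2^{rJ}\,\#E_{2^J}\le A\sum_{j=1}^J2^{rj}\,\#E_{2^j}\le\frac{A}{1-2^{-r}}\sum_{n=1}^N\norm{T^nx}^r\le\frac{A^2N}{1-2^{-r}} .$$
So $\theta(2^J)<2^{-rJ}$ for large $J$, and $\kappa(T)>r$.\qed

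\smallskip
Note that, by (b), $\kappa(T)$ does not change when $X$ is given an equivalent norm. Note also that $\theta(\lambda)\to0$ as $\lambda\to\infty$ whenever $\kappa(T)>0$.

\section{Convolution of orbit measures}\label{s3}

In this section and the next one, we assume that $\kappa(T)>0$ and we fix $R\ge2$ such that
$$\theta(R)\le1/80 .$$

\subsection{Poisson sums}
Let $\nu$ be a positive, finitely supported measure on $X$. We associate with it the random vector
$$Y_\nu:=\sum_{i=1}^K\varepsilon_i\xi_i ,$$
where $K$ is a Poisson variable with mean $\nu(X)$, the $\xi_i$ have distribution $\nu/\nu(X)$, the $\varepsilon_i$ are random signs, and all these variables are independent. (If $\nu=0$, then $Y_\nu=0$.) Thus the distribution of $Y_\nu$ is $e^{-\nu(X)}\sum_k\widetilde\nu^{*k}/k!$, where $\widetilde\nu$ is the symmetrization of $\nu$.

We need three properties. First, by linearity, $T^tY_\nu$ is distributed as the Poisson sum associated with the image of $\nu$ under $T^t$. Next, if $X$ has type $p$ with constant $\tau$, then
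\begin{equation}\label{type}
\EE\norm{Y_\nu}^p\le\tau\int_X\norm z^p\,d\nu(z).
\end{equation}
Finally, for every $\lambda>0$,
\begin{equation}\label{levy}
\PP(\norm{Y_\nu}>\lambda)\ge\tfrac12\bigl(1-e^{-\nu\{z;\ \norm z>\lambda\}}\bigr).
\end{equation}
Indeed, the quantity in brackets is the probability that $\norm{\xi_i}>\lambda$ for some $i\le K$. In that case, whatever the other signs are, one of the two values of $\varepsilon_i$ gives $\norm{Y_\nu}>\lambda$.

The following lemma says that a Poisson sum of small points of an orbit inherits the peaks of that orbit, with a higher frequency.

\begin{lemma}\label{spread}
Let $\lambda,\mu>0$, $\norm x\le\mu$ and $N\ge1$. Set
$$E:=\{n\in[1,N];\ \norm{T^nx}>\lambda\},\qquad G:=\{m\in[0,N);\ \norm{T^mx}\le R\mu\}.$$
Let $s>0$ satisfy $s\,\#E\le N$, and let $\nu:=\frac sN\sum_{m\in G}\delta_{T^mx}$. Then
$$\EE\,\theta\bigl(\lambda/\norm{Y_\nu}\bigr)\ge\frac{s}{8N^2}\sum_{n\in E}n .$$
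\end{lemma}

\begin{proof}
For $1\le t\le N$, put $h(t):=\frac sN\,\#\{m\in G;\ m+t\in E\}$. Then $h(t)\le1$ and $\nu\{z;\ \norm{T^tz}>\lambda\}\ge h(t)$. Since $1-e^{-h}\ge h/2$ on $[0,1]$, it follows from \eqref{levy} that $\PP(\norm{T^tY_\nu}>\lambda)\ge h(t)/4$. By the definition of $\theta$, we obtain
$$\EE\,\theta\bigl(\lambda/\norm{Y_\nu}\bigr)\ge\frac1{4N}\sum_{t=1}^Nh(t)=\frac{s}{4N^2}\sum_{n\in E}\#\bigl(G\cap[0,n)\bigr).$$
As $0\in G$ and $\theta(R)\le1/2$, the set $G\cap[0,n)$ has at least $n/2$ elements.
\end{proof}

\subsection{Proof of Theorem \ref{th4} (a)}
Let $\lambda>0$ be such that $\theta(\lambda)>0$. Choose $x$ in the unit ball and $N\ge1$ such that the set $E$ of Lemma \ref{spread} has at least $\frac9{10}\theta(\lambda)N$ elements. At most $\theta(\lambda)N/2\le\frac59\#E$ of them lie in $[1,N/2]$, so that $\sum_{n\in E}n\ge N\,\#E/5$.

We apply Lemma \ref{spread} with $\mu=1$ and $s=N/\#E$. Using Markov's inequality and \eqref{type}, we get
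$$\frac1{40}\le\EE\,\theta\bigl(\lambda/\norm{Y_\nu}\bigr)\le\theta(R)+\PP\bigl(\norm{Y_\nu}>\lambda/R\bigr)\le\frac1{80}+\frac{\tau sR^{2p}}{\lambda^p} .$$
Hence $\theta(\lambda)\le\frac{10}{9s}\le90\,\tau R^{2p}\lambda^{-p}$.\qed

\subsection{Proof of Theorem \ref{th4} (c)}
This time the random signs are put on linear functionals. Let $q$ and $c$ be as in the cotype inequality for $X^*$. Fix an integer $k$ such that $2Rc\,k^{-1/q}\le1/4$, and then $\lambda$ such that $k\,\theta(\lambda)\le1/8$. Given $N_0\ge1$, consider the finite number
$$A:=\sup\{A_N(x);\ \norm x\le1,\ N\le N_0\}.$$
By Proposition \ref{meaning} (b), it suffices to show that $A\le4\lambda$.

Let $\norm x\le1$ and $N\le N_0$. Write $a_n:=\norm{T^nx}$ and
$$E:=\{n\in(N/2,N];\ a_n>\lambda\},\qquad G:=\{m\in[0,N/2];\ a_m\le R\}.$$
Then $\#E\le\theta(\lambda)N$ and $\#G\ge N/4$. Pick $m_1,\dots,m_k$ independently and uniformly in $G$. For fixed $i$ and $n\in E$, the probability that $n-m_i\in\bigcup_{j\ne i}(E-m_j)$ is at most $k\,\#E/\#G\le1/2$. The pairs $(i,n)$ for which this does not happen give distinct integers $n-m_i\in[1,N]$. So the $m_i$ can be chosen in such a way that
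$$\frac k2\sum_{n\in E}a_n\le\sum_{t=1}^N\max_i\norm{T^{t+m_i}x}.$$
For each $t$, write the maximum as $\langle f_t,T^{t+m_{i(t)}}x\rangle$ with $\norm{f_t}\le1$, and put $y_i^*:=\sum_{t;\,i(t)=i}(T^*)^tf_t$. By the definition of $A$, we have $\norm{\sum_i\pm y_i^*}\le AN$ for all choices of signs. Therefore
$$\frac k2\sum_{n\in E}a_n\le\sum_{i=1}^k\langle y_i^*,T^{m_i}x\rangle\le R\sum_{i=1}^k\norm{y_i^*}\le Rc\,k^{1-1/q}AN,$$
so that $\sum_{n\in E}a_n\le AN/4$. Since $\sum_{1\le n\le N/2}a_n\le AN/2$, we obtain $A_N(x)\le\frac34A+\lambda$. Hence $A\le4\lambda$.\qed

\section{The endpoint for subspaces of $L^1$}\label{s4}

\subsection{Convolution versus dilation}
In this section $X$ embeds into $L^1$. After renorming, we may assume that it is a subspace of $L^1$. For a positive, finitely supported measure $\nu$ on $X$, we set
$$\Phi(\nu):=\EE\norm{Y_\nu}^{1/2}.$$

\begin{lemma}\label{Phi}
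The function $\Phi$ is concave, non-decreasing and subadditive, and $\Phi(0)=0$. Moreover, if $J$ is a perfect square, then
$$\Phi(\nu_1+\dots+\nu_J)\ge J^{1/4}\cdot\frac1J\sum_{j=1}^J\Phi(\nu_j).$$
\end{lemma}

\begin{proof}
Let $F\subset X$ be a finite-dimensional subspace carrying all the measures involved. The function $e^{-\norm z}$ is positive definite on $L^1$ (see \cite[Chapter 8]{BL}). By Bochner's theorem, there is a probability measure $\rho$ on $F^*$ such that $e^{-\norm z}=\int\cos f(z)\,d\rho(f)$ for $z\in F$. Now $v^{1/2}=c_1\int_0^\infty(1-e^{-uv})u^{-3/2}du$ for $v\ge0$, where $c_1>0$ is an absolute constant. Hence
$$\norm z^{1/2}=c_1\int_{F^*}\int_0^\infty\bigl(1-\cos(uf(z))\bigr)\frac{du}{u^{3/2}}\,d\rho(f),\qquad z\in F.$$
We have $\EE\cos f(Y_\nu)=e^{-\psi_\nu(f)}$, where $\psi_\nu(f):=\int(1-\cos f(z))\,d\nu(z)$. By Fubini's theorem,
$$\Phi(\nu)=c_1\int_{F^*}\int_0^\infty\bigl(1-e^{-\psi_\nu(uf)}\bigr)\frac{du}{u^{3/2}}\,d\rho(f).$$
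Since $\psi_\nu$ is non-negative and linear in $\nu$, the first assertion follows from the corresponding properties of $v\mapsto1-e^{-v}$ on $[0,\infty)$.

Let $J=k^2$ with $k\in\NN$. From $1-\cos kv\le k^2(1-\cos v)$ we get $\psi_{J\nu}(uf)\ge\psi_\nu(kuf)$, and a change of variable gives $\Phi(J\nu)\ge k^{1/2}\Phi(\nu)$. It remains to take $\nu=\frac1J\sum\nu_j$ and to use concavity.
\end{proof}

\subsection{Proof of Theorem \ref{th4} (b)}
Suppose that $X$ has type $p$ and that $0<\kappa(T)\le p$. By the definition of $\kappa(T)$ and by part (a), there is a constant $C\ge1$ such that
\begin{equation}\label{twosided}
\theta(\lambda)\ge\lambda^{-p}\quad(\lambda>1),\qquad\theta(\lambda)\le C\min(\lambda^{-p},\lambda^{-1/2})\quad(\lambda>0).
\end{equation}
Put $b:=\max(1,\norm T)$ and $\Lambda:=Rb$. Let $J$ be a perfect square, which will tend to infinity. All the constants below are independent of $J$. Set
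$$\mu_j:=\Lambda^j\quad(0\le j\le J),\qquad\lambda:=\Lambda^J .$$
By \eqref{twosided}, we can fix $x$ in the unit ball and $N\ge1$ such that $\#E_\lambda\ge\lambda^{-p}N/2$, with the notation of Section \ref{s2}. For any finite set $D$ of non-negative integers, let
$$\nu[D]:=\sigma\sum_{n\in D}\delta_{T^nx},\qquad\text{where }\ \sigma:=\frac{\lambda^p}{C^2N}.$$
By \eqref{type} and H\"older's inequality,
\begin{equation}\label{upper}
\Phi(\nu[D])\le\Bigl(\tau\sigma\sum_{n\in D}\norm{T^nx}^p\Bigr)^{1/(2p)}.
\end{equation}

For $1\le j\le J$, define
$$D_j:=\{n\in[0,N);\ \norm{T^{n+1}x}>\mu_j\ \text{ and }\ \norm{T^nx}\le R\mu_j\}.$$
If $n\in D_j$, then $\norm{T^nx}>\mu_j/b=R\mu_{j-1}$. So the sets $D_j$ are pairwise disjoint and do not contain $0$. Moreover, $\#D_j\le\#E_{\mu_j}\le C\mu_j^{-p}N$.

We first show that each height makes a definite contribution, because each of them has to account for the peaks above $\lambda$.

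\begin{fact}\label{levels}
For every $j$, we have $\Phi(\nu[D_j])\ge c_0\lambda^{1/2}$, where $c_0:=1/(128\,C^5)$.
\end{fact}

\begin{proof}
Write $\mu=\mu_j$ and $s:=(\lambda/\mu)^p/C$. For each excursion $I=(m,m+\ell_I]$ above $\mu$, let
$$E^I:=(E_\lambda\cap I)-m,\qquad\nu_I:=\frac s{\ell_I}\sum_{n\in D_j\cap[m,m+\ell_I)}\delta_{T^nx}.$$
By Fact \ref{excursion}, $\norm{T^mx}\le\mu$ and $s\,\#E^I\le\ell_I$. Also, $D_j\cap[m,m+\ell_I)$ consists exactly of those $n\in[m,m+\ell_I)$ for which $\norm{T^nx}\le R\mu$. So Lemma \ref{spread} applies to the vector $T^mx$, with $\ell_I$ in place of $N$. Combined with \eqref{twosided}, it gives
$$C\lambda^{-1/2}\,\Phi(\nu_I)\ge\frac{s}{8\ell_I^2}\sum_{n\in E^I}n .$$
The weights $w_I:=\ell_I\mu^p/(CN)$ satisfy $\sum_Iw_I\le1$ and $w_Is/\ell_I=\sigma$. In particular, $\sum_Iw_I\nu_I=\nu[D_j]$. Since $\Phi$ is concave and $\Phi(0)=0$, we deduce that
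\begin{equation}\label{sumI}
\Phi(\nu[D_j])\ge\sum_Iw_I\Phi(\nu_I)\ge\frac{\sigma\lambda^{1/2}}{8C}\sum_I\sum_{n\in E^I}\frac n{\ell_I}.
\end{equation}

The double sum has $\#E_\lambda\ge\lambda^{-p}N/2$ terms. Let $\beta:=1/(4C^2)$. By Fact \ref{excursion}, the number of terms with $n\le\beta\ell_I$ is at most
$$\theta(\lambda/\mu)\,\beta\sum_I\ell_I\le\beta C^2\lambda^{-p}N=\lambda^{-p}N/4 .$$
So the double sum is at least $\beta\lambda^{-p}N/4$. Substituting this in \eqref{sumI} proves the Fact.
\end{proof}

Next, we show that these contributions survive when the sets $D_j$ are intersected with a random translate of a set of times where the orbit is bounded. Choose $\gamma\in(0,1)$ and then $R_1\ge1$ such that
$$(2\tau\Lambda^p\gamma)^{1/(2p)}\le c_0/2\qquad\text{and}\qquad\theta(R_1)\le\gamma^2 .$$
Let $G:=\{m\in[0,N);\ \norm{T^mx}\le R_1\}$ and $M:=\lceil\gamma N\rceil$.

\begin{fact}\label{cover}
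For every $j$, we have $\displaystyle\frac1M\sum_{t=1}^M\Phi\bigl(\nu[D_j\cap(G+t)]\bigr)\ge\frac{c_0}2\lambda^{1/2}$.
\end{fact}

\begin{proof}
The number of $n\in D_j$ with $n<M$ is at most $\theta(\mu_j/b)(M-1)\le Cb^p\mu_j^{-p}\gamma N$. If $n\in D_j$ and $n\ge M$, then $n-t\in[0,N)$ for all $t\in[1,M]$. Hence $n\notin G+t$ for at most $\theta(R_1)N\le\gamma M$ values of $t$. It follows that
$$\frac1M\sum_{t=1}^M\#\bigl(D_j\setminus(G+t)\bigr)\le Cb^p\mu_j^{-p}\gamma N+\gamma\,\#D_j\le2Cb^p\gamma\,\mu_j^{-p}N .$$
Since $\norm{T^nx}\le R\mu_j$ on $D_j$, the estimate \eqref{upper} and Jensen's inequality give
$$\frac1M\sum_{t=1}^M\Phi\bigl(\nu[D_j\setminus(G+t)]\bigr)\le(2\tau\Lambda^p\gamma\,\lambda^p)^{1/(2p)}\le\frac{c_0}2\lambda^{1/2}.$$
We conclude by Fact \ref{levels} and the subadditivity of $\Phi$.
\end{proof}

We can now finish the proof. As the $D_j$ are pairwise disjoint, we have $\nu[G+t]\ge\sum_j\nu[D_j\cap(G+t)]$. By Lemma \ref{Phi} and Fact \ref{cover},
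$$\frac1M\sum_{t=1}^M\Phi(\nu[G+t])\ge\frac{c_0}2\,J^{1/4}\lambda^{1/2}.$$
On the other hand, $Y_{\nu[G+t]}$ is distributed as $T^tY_{\nu[G]}$. Since $\kappa(T)\ge p>1/2$, the inequality \eqref{ACB} holds for $r=1/2$ with some constant $A$. Using \eqref{upper} once more, we get
$$\frac1M\sum_{t=1}^M\Phi(\nu[G+t])\le A\,\Phi(\nu[G])\le A\,\tau^{1/(2p)}R_1^{1/2}\lambda^{1/2}.$$
These two estimates are incompatible when $J$ is large.\qed

\section{From mean Li--Yorke chaos to distributional chaos}\label{s5}

Let us denote by $Z(T)$ the set of all $x\in X$ such that $\liminf A_N(x)=0$. This is a $G_\delta$ subset of $X$.

\begin{lemma}\label{link}
Assume that $Z(T)$ is dense in $X$.
\begin{itemize}
\item[\rm (i)] If $\kappa(T)>1$, then $T$ has no mean Li--Yorke vector.
\item[\rm (ii)] If $\kappa(T)\le1$, then the mean Li--Yorke vectors are comeager.
\item[\rm (iii)] If $\kappa(T)=0$, then the distributionally irregular vectors are comeager.
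\end{itemize}
\end{lemma}

\begin{proof}
(i) By Proposition \ref{meaning}, \eqref{ACB} holds with $r=1$. Hence, for all $x$ and $m$,
$$\limsup_NA_N(x)\le\limsup_NA_N(T^mx)\le A\norm{T^mx}.$$
If $x\in Z(T)$, then $\inf_m\norm{T^mx}=0$, and so $A_N(x)\to0$.

(ii) The continuous seminorms $A_N$ are not uniformly bounded on the unit ball. By the Banach--Steinhaus theorem, $\sup_NA_N(x)=\infty$ on a comeager set. Intersect this set with $Z(T)$.

(iii) If $x\in Z(T)$ and $\varepsilon>0$, then $\{n;\ \norm{T^nx}<\varepsilon\}$ has upper density $1$, by Markov's inequality. Now apply Proposition \ref{meaning} (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $x$ be a mean Li--Yorke vector, let $Y$ be the closed linear span of $\{T^nx;\ n\ge0\}$, and let $S$ be the restriction of $T$ to $Y$. For every polynomial $P$ we have $A_N(P(T)x)\le\norm{P(T)}A_N(x)$, so $Z(S)$ is dense in $Y$. By Lemma \ref{link} (i), $\kappa(S)\le1$.

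The space $Y$ has non-trivial type or embeds into $L^1$. In the first case we use Theorem \ref{th4} (a), and in the second case Theorem \ref{th4} (b) with $p=1$. Either way, $\kappa(S)=0$, and Lemma \ref{link} (iii) applies to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3} {\rm (a)}]
Here $Z(T)$ is dense, and $\kappa(T)\le1$ by Lemma \ref{link} (i). So $\kappa(T)=0$ by Theorem \ref{th4} (c), and we conclude in the same way.
\end{proof}

\section{Operators with critical exponent $1$}\label{s6}

The counterexamples rest on the fact that the Hardy--Littlewood maximal operator is of weak type $(1,1)$ but not of strong type $(1,1)$.

\subsection{The shift on $\ces$}
We denote by $(e_i)_{i\ge1}$ the unit vectors of $\ces$ and by $B$ the backward shift, $(Bx)_i=x_{i+1}$. Note that $\norm{e_i}=1/i$ and $\norm B\le2$. For $x\in\ces$ and $i\ge1$, let $\mathcal Mx(i)$ be the supremum of the averages of $|x|$ over all finite intervals of $\NN=\{1,2,\dots\}$ containing $i$. In particular, $\mathcal Mx(1)=\norm x$.

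\begin{fact}\label{HL}
If $\norm x\le1$, $\lambda\ge2$ and $N\ge1$, then $\#\{i\in[1,N];\ \mathcal Mx(i)>\lambda\}\le4N/\lambda$.
\end{fact}

\begin{proof}
An interval $[u,v]$ with $u\le N$ and $v>2N$ has more than $v/2$ elements, so the average of $|x|$ over it is at most $2$. The set under consideration is therefore covered by subintervals of $[1,2N]$ on which the average exceeds $\lambda$. A minimal subcover covers no point more than twice. Hence its total length is at most $\frac2\lambda\sum_{i\le2N}|x_i|\le4N/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3} {\rm (b)}]
Since $\norm{B^nx}\le\mathcal Mx(n+1)$, Fact \ref{HL} gives $\theta_B(\lambda)\le8/\lambda$. So $B$ has no distributionally unbounded vector. The vector $Ne_N$ has norm $1$, and
$$A_N(Ne_N)=\sum_{n=1}^{N-1}\frac1{N-n}\ge\log N .$$
Thus $\kappa(B)=1$. The set $Z(B)$ contains the finitely supported vectors, so the mean Li--Yorke vectors are comeager by Lemma \ref{link} (ii).

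Finally, if $x$ and $y$ are finitely supported, then $z_n:=x+\sum_iy_ie_{i+n}$ tends to $x$, and $B^nz_n=y$ for large $n$. So $B$ is topologically mixing.
\end{proof}

\subsection{Slowing down the shift}
To transplant this example, we need finite-dimensional versions of $B$ which are close to the identity. Let $d\ge9$ be a perfect square, and let $H_d:=\mathrm{span}(e_1,\dots,e_d)\subset\ces$. For $t\ge0$, denote by $W_t$ the restriction of $e^{t(B-I)}$ to $H_d$, and put $V_{d,L}:=W_{1/L}$ for $L\in\NN$. For fixed $d$, we have $V_{d,L}\to I$ as $L\to\infty$. Since $B$ is nilpotent on $H_d$, we also have $V_{d,L}^n\to0$ as $n\to\infty$.

\begin{lemma}\label{slow}
The operator $V=V_{d,L}$ satisfies $\theta_V(\lambda)\le16/\lambda$ for all $\lambda>0$. Moreover, for the norm-one vector $x=de_d$,
$$\frac1{Ld}\sum_{n=1}^{Ld}\norm{V^nx}\ge\frac14\log\frac{\sqrt d}2 .$$
\end{lemma}

\begin{proof}
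Let $\eta_t$ be a Poisson variable with mean $t$, so that $(W_tx)_i=\EE\,x_{i+\eta_t}$. The distribution of $\eta_t$ is unimodal with mode $\lfloor t\rfloor$. It is therefore a mixture of uniform distributions on intervals of integers $[u,v]$ containing $\lfloor t\rfloor$. The convolution of the uniform distributions on $[u,v]$ and on $[1,k]$ is carried by $[u+1,v+k]$, which contains $\lfloor t\rfloor+1$. It is bounded by $1/\max(v-u+1,k)$, hence by twice the uniform distribution on that interval. Consequently,
$$\norm{W_tx}\le2\,\mathcal Mx(\lfloor t\rfloor+1)\qquad\text{for all }x\in H_d .$$

Let $\norm x\le1$ and $\lambda\ge4$. If $\norm{V^nx}>\lambda$, then $\mathcal Mx(\lfloor n/L\rfloor+1)>\lambda/2$. This is impossible for $n<L$. For $N\ge L$, Fact \ref{HL} shows that it happens for at most $L\cdot8(N/L+1)/\lambda\le16N/\lambda$ integers $n\le N$. This proves the first assertion, which is trivial for $\lambda<4$.

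Now let $x=de_d$ and $0\le t\le d-2\sqrt d$. Put $k:=\lceil2(d-t)\rceil\le3(d-t)$. By Chebyshev's inequality,
$$\norm{W_tx}\ge\frac dk\,\PP(d-k\le\eta_t<d)\ge\frac dk\,\PP\bigl(|\eta_t-t|<d-t\bigr)\ge\frac{3d}{4k}\ge\frac d{4(d-t)}.$$
Taking $t=n/L$, we see that the average in the statement is at least $\frac14\sum_{j=2L\sqrt d}^{Ld-1}\frac1j$, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
By the Maurey--Pisier theorem \cite{MP}, a Banach space without finite cotype contains $(1+\varepsilon)$-isomorphic copies of $\ell_\infty^n$ for all $n$ and $\varepsilon>0$. Hence it contains a $2$-isomorphic copy of every finite-dimensional space. This applies to all closed finite-codimensional subspaces of $X$.

Set $d_k:=(k+2)^2$. Mazur's construction of basic sequences then provides subspaces $F_k\subset X$, with $F_k$ $2$-isomorphic to $H_{d_k}$, which form a Schauder decomposition of their closed linear span $Y$ whose partial sum projections have norm at most $2$. (One chooses $F_{k+1}$ in the kernel of finitely many functionals that almost norm $F_1+\dots+F_k$.) The coordinate projections $Q_k:Y\to F_k$ have norm at most $4$. Since they have finite rank, they extend to bounded operators $P_k:X\to F_k$.

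We choose integers $L_k$ and $N_k$ by induction, starting from $N_0=1$. We write $V_k$ for the operator on $F_k$ corresponding to $V_{d_k,L_k}$. Take first $L_k$, and then $N_k\ge2N_{k-1}$, so large that
$$\norm{V_k^n-I}\le\frac{2^{-k}}{\norm{P_k}}\quad\text{for }n\le N_{k-1},\qquad\norm{V_k^n}\le2^{-k}\quad\text{for }n\ge N_k .$$
Now define
$$T:=I+\sum_{k\ge1}(V_k-I)P_k .$$
The series converges in norm, so $T-I$ is compact and has range in $Y$. Moreover, $T$ coincides with $V_k$ on $F_k$. Let $S$ be the restriction of $T$ to $Y$.

\begin{fact}\label{kappa1}
We have $\kappa(S)=1$.
\end{fact}

\begin{proof}
By the second part of Lemma \ref{slow}, $S$ is not absolutely Ces\`aro bounded. So $\kappa(S)\le1$.

Let $y\in Y$ with $\norm y\le1$. If $N_{k-1}\le n\le N_k$, we write
$$S^ny=V_k^nQ_ky+\sum_{j<k}V_j^nQ_jy+\sum_{j>k}(V_j^n-I)Q_jy+\sum_{j>k}Q_jy ,$$
which shows that $\norm{S^ny}\le\norm{V_k^nQ_ky}+7$. By the first part of Lemma \ref{slow}, the inequality $\norm{V_j^nQ_jy}>\lambda$ holds for at most $128N/\lambda$ integers $n\in[1,N]$, for all $j$ and $N$. Hence, if $N_{k-1}\le N\le N_k$,
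$$\#\{n\in[1,N];\ \norm{S^ny}>\lambda+7\}\le\frac{128}\lambda(N_1+\dots+N_{k-1}+N)\le\frac{384N}\lambda .$$
Thus $\theta_S(\lambda+7)\le384/\lambda$, and $\kappa(S)\ge1$.
\end{proof}

The set $Z(S)$ contains the linear span of the spaces $F_k$. By Fact \ref{kappa1} and Lemma \ref{link} (ii), $T$ is therefore mean Li--Yorke chaotic.

Let us check that no $x\in X$ is distributionally irregular. If $x\in Y$, then $x$ is not distributionally unbounded, because $\kappa(S)>0$. If $x\notin Y$, then $T^nx-x\in Y$ for all $n$, so that $\norm{T^nx}\ge\mathrm{dist}(x,Y)>0$. Hence $T$ is not distributionally chaotic.\qed

\subsection{Concluding remarks}
We first observe that Corollary \ref{dichotomy} cannot be improved.

\begin{remark}\label{sharp}
For $1\le p\le2$, the set of values of $\kappa(T)$ for operators on $\ell_p$ is exactly $\{0\}\cup(p,\infty]$. The values $0$ and $\infty$ are attained by $2I$ and $I$. Given $r\in(p,\infty)$, consider as in \cite{BeBMP} the weighted shift defined by $Te_1=0$ and $Te_k=(k/(k-1))^{1/r}e_{k-1}$. Then $\norm{T^ne_k}^r=k/(k-n)$ for $n<k$, so $T$ is not $r$-absolutely Ces\`aro bounded. If $p\le s<r$ and $\norm x=1$, Jensen's inequality gives
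$$\norm{T^nx}^s\le\sum_{k>n}|x_k|^p\Bigl(\frac k{k-n}\Bigr)^{s/r}.$$
Since $s/r<1$, the sum of $(k/(k-n))^{s/r}$ over $n\le\min(N,k-1)$ is $O(N)$, uniformly in $k$. So $T$ is $s$-absolutely Ces\`aro bounded, and $\kappa(T)=r$.
\end{remark}

Although Theorems \ref{th1} and \ref{th2} answer Question \ref{Q}, they do not classify all Banach spaces. They say nothing about spaces with finite cotype and trivial type that do not embed into $L^1$, such as the trace class. The proof of Fact \ref{levels} relies on the concavity of $\Phi$, and we do not know how to replace this by a cotype assumption.

\begin{question}
Assume that $X$ has finite cotype. Is every mean Li--Yorke chaotic operator on $X$ distributionally chaotic?
\end{question}

\begin{thebibliography}{99}

\bibitem{BR} F. Bayart and I. Z. Ruzsa, \emph{Difference sets and frequently hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 691--709.

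\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric nonlinear functional analysis, Vol.~1}, Amer. Math. Soc. Colloq. Publ. \textbf{48}, 2000.

\bibitem{BeBMP} T. Berm\'udez, A. Bonilla, V. M\"uller and A. Peris, \emph{Ces\`aro bounded operators in Banach spaces}, J. Anal. Math. \textbf{140} (2020), 187--206.

\bibitem{BBMP} N. C. Bernardes Jr., A. Bonilla, V. M\"uller and A. Peris, \emph{Distributional chaos for linear operators}, J. Funct. Anal. \textbf{265} (2013), 2143--2163.

\bibitem{BBP} N. C. Bernardes Jr., A. Bonilla and A. Peris, \emph{Mean Li--Yorke chaos in Banach spaces}, J. Funct. Anal. \textbf{278} (2020), 108343.

\bibitem{BBPW} N. C. Bernardes Jr., A. Bonilla, A. Peris and X. Wu, \emph{Distributional chaos for operators on Banach spaces}, J. Math. Anal. Appl. \textbf{459} (2018), 797--821.

\bibitem{CCEL} G. Cohen, C. Cuny, T. Eisner and M. Lin, \emph{Resolvent conditions and growth of powers of operators}, J. Math. Anal. Appl. \textbf{487} (2020), 124035.

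\bibitem{D} T. Downarowicz, \emph{Positive topological entropy implies chaos DC2}, Proc. Amer. Math. Soc. \textbf{142} (2014), 137--149.

\bibitem{Ge} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem{GM} S. Grivaux and \'E. Matheron, \emph{Invariant measures for frequently hypercyclic operators}, Adv. Math. \textbf{265} (2014), 371--427.

\bibitem{KS} S. Kwapie\'n and C. Sch\"utt, \emph{Some combinatorial and probabilistic inequalities and their application to Banach space theory}, Studia Math. \textbf{82} (1985), 91--106.

\bibitem{Li} J. Li, \emph{Trichotomy for the orbits of a hypercyclic operator on a Banach space}, arXiv:2407.07214.

\bibitem{M} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque \textbf{11}, 1974.

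\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

\bibitem{N} E. M. Nikishin, \emph{Resonance theorems and superlinear operators}, Russian Math. Surveys \textbf{25} (1970), no.~6, 125--187.

\bibitem{Sa} S. Sawyer, \emph{Maximal inequalities of weak type}, Ann. of Math. \textbf{84} (1966), 157--174.

\bibitem{SS} B. Schweizer and J. Sm\'{\i}tal, \emph{Measures of chaos and a spectral decomposition of dynamical systems on the interval}, Trans. Amer. Math. Soc. \textbf{344} (1994), 737--754.

\bibitem{St} E. M. Stein, \emph{On limits of sequences of operators}, Ann. of Math. \textbf{74} (1961), 140--170.

\end{thebibliography}

\end{document}
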